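\documentclass[10pt,british]{article}
\usepackage[a4paper]{geometry}
\usepackage{babel}
\usepackage{amsmath,amssymb}

\begin{document}
\title{A short proof of localised pair formation\\ for hard core bosons on line graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fronk and Mielke bounded the energies, the spectral gap and the pair content of the lowest states of hard core bosons on line graphs built from cycles of length four, at one particle above the critical filling. Their theorem is derived here from a sum of squares, the Cauchy--Schwarz inequality and the min-max principle, with the same constants and in the full range of parameters. The bound on the gap improves, and no embedding of the graph is needed. The sum of squares also gives a gap whenever the hopping between the cycles is less than half the hopping on them, however many neighbours a cycle has.
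\end{abstract}

\section{Introduction}

\subsection{Pairs of bosons in a flat band}

Repulsive bosons in a lowest flat band can avoid each other by occupying disjoint localised states. This works up to a critical density, at which they form a Wigner crystal \cite{HA}. For line graphs of two-connected planar bipartite graphs, Motruk and Mielke \cite{MM} found all ground states up to that density. Numerical and variational studies indicate that a further hard core boson binds to one particle of the crystal and that the pair is localised \cite{PM,DM}.

Mielke \cite{M} made the first rigorous step above the critical density. He considered lattices made of cycles of length four, with hopping $t$ on the cycles and a small hopping $t'$ between them, and showed that the lowest band is separated from the remaining spectrum. Fronk and Mielke \cite{FM} enlarged both the class of graphs and the range of $t'$. They also obtained bounds on the energies, the gap and the overlap with localised pair states whose errors are of second order in $t'/t$. We know of no other proof of their theorem.

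\subsection{Purpose of this paper}

We give a simpler proof of the main theorem of \cite{FM}. The original one applies the block Gershgorin theorem \cite{FV} with an asymmetrical norm. Its central step is a resolvent estimate in a weighted $\ell^1$ norm. This requires a table of all sixteen eigenstates of a cycle with their weights and hopping amplitudes, a distinction of cases by the occupation and position of the cycles, and an optimisation of the weights under one constraint for each pair of states. The overlap bound then needs a further theorem from \cite{M}.

We replace all of this by two observations. The hopping between the cycles is bounded below by minus the excitation energy of the uncoupled cycles. Moreover, if each cycle is in the ground state for its particle number, one hop excites exactly two cycles. Counting excited cycles then gives the orthogonality needed for second order bounds. Apart from the vacuum, only two eigenvectors of a cycle have to be written down.

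Several ingredients are borrowed. The splitting of the Hamiltonian into two non-negative parts is due to Mielke \cite{M}, who used it at and below the critical density. The spectrum of a cycle and the vanishing of the first order correction also appear there. The factorised form of the hopping is used in \cite{DM,FM}, and the decomposition $\Omega_0\oplus\Omega_1$ and the variational upper bound are those of \cite{FM}. Bounding a perturbation relative to the unperturbed Hamiltonian is a standard way to prove a gap, see e.g.\ \cite{BH}, and our last step is a version of the usual Schur complement estimate. Everything we need about the model is proved below.

\subsection{The hard core Hubbard model on line graphs}

Let $G$ be a finite connected simple graph whose edge set is partitioned into a family $F_1(G)$ of $M\ge2$ cycles of length four. From now on, ``cycle'' means a member of $F_1(G)$, and $v\in C$ means that $v$ is a corner of the cycle $C$. Two different cycles are neighbours if they have a common corner. As in \cite{M,FM}, $c=c(G)$ is the largest number of neighbours of a cycle. The chequerboard chain has $c=2$ and the chequerboard lattice has $c=4$.

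The two-connected toroidal graphs in the theorem of \cite{FM} are of this kind, with $F_1(G)$ a set of faces. We leave out only the single cycle, for which $t'$ does not occur.

The sites of the line graph $L(G)$ are the edges of $G$. Each carries a hard core boson operator $b_e$, with $b_e^2=0$, $n_e=b_e^\dagger b_e$ and $[b_e,b_{e'}^\dagger]=\delta_{ee'}(1-2n_e)$. The Hamiltonian is
\[
H=\sum_{\{e,e'\}:\,|e\cap e'|=1}t_{ee'}\bigl(b_e^\dagger b_{e'}+b_{e'}^\dagger b_e\bigr),
\]
where $t_{ee'}=t>0$ if $e$ and $e'$ belong to the same cycle, and $t_{ee'}=t'\ge0$ otherwise. We put $s=t'/t$.

\subsection{Ground states up to the critical density}

For $v\in C$ let $p_{Cv}=b_e+b_{e'}$, where $e,e'$ are the two edges of $C$ that meet at $v$. On the space of $N$ particles we have
\[
H=t(A-2N),\qquad A=K+sW,
\]
with
\[
K=\sum_C\sum_{v\in C}p_{Cv}^\dagger p_{Cv},\qquad
W=\sum_C\sum_{v\in C}\ \sum_{C'\ni v,\ C'\ne C}p_{Cv}^\dagger p_{C'v}.
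\]
Since $K+W=\sum_v\bigl(\sum_{C\ni v}p_{Cv}\bigr)^\dagger\bigl(\sum_{C\ni v}p_{Cv}\bigr)$ is a sum of squares,
\begin{equation}\label{pos}
W\ge-K,\qquad A\ge(1-s)K.
\end{equation}
A particle with amplitudes of equal modulus and alternating sign around one cycle is annihilated by every $p_{Cv}$. For $N\le M$ and $t'\le t$ one therefore obtains ground states by placing such particles on different cycles \cite{M}. The inequalities (\ref{pos}) hold for every $N$, and we now use them above the critical density.

\section{One boson above the critical density}

Throughout this section $N=M+1$.

\subsection{Excited cycles}

The operator $K$ is a sum of terms acting on one cycle each. On a cycle with $n$ particles, the term is $2n$ plus the adjacency matrix of the graph of configurations. For $n=1,3$ this graph is again a cycle of length four. For $n=2$ it joins each of the two configurations with opposite particles to each of the four with adjacent particles. With $e_5=4-2\sqrt2$, as in \cite{FM}, the eigenvalues are therefore
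\[
\begin{array}{c|c|c|c|c}
n=0&n=1&n=2&n=3&n=4\\ \hline
0&0,\,2,\,2,\,4&e_5,\,4,\,4,\,4,\,4,\,4+2\sqrt2&4,\,6,\,6,\,8&8
\end{array}
\]
Number the edges of the cycle consecutively and label a configuration by its occupied edges. The three eigenstates with eigenvalue below $2$ are the vacuum $|0\rangle$ and
\begin{align*}
\psi&=\tfrac12\bigl(|1\rangle-|2\rangle+|3\rangle-|4\rangle\bigr),\\
\phi&=\tfrac12\bigl(|13\rangle+|24\rangle\bigr)-\tfrac1{\sqrt8}\bigl(|12\rangle+|23\rangle+|34\rangle+|14\rangle\bigr).
\end{align*}
We call $\phi$ a \emph{pair}, and we call a cycle \emph{excited} if its state is orthogonal to $|0\rangle$, $\psi$ and $\phi$. Dropping the index $C$, we find for the corner $v$ between the edges $1$ and $2$
\begin{equation}\label{p}
p_v\psi=0,\qquad
p_v\phi=\tfrac1{\sqrt8}\Bigl(-|1\rangle-|2\rangle+(\sqrt2-1)\bigl(|3\rangle+|4\rangle\bigr)\Bigr).
\end{equation}
The other corners follow by rotation.

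Let $\mathcal H_j$ be the span of the $N$ particle product eigenstates of $K$ with exactly $j$ excited cycles. Let $\varphi_C\in\mathcal H_0$ be the state with $\phi$ on $C$ and $\psi$ on all other cycles. We write $\Omega_0$ for the span of these $M$ states, $P_0$ for the projector onto it and $\Omega_1$ for its orthogonal complement. Finally, $K[x]=\langle x,Kx\rangle$.

\medskip
\textbf{Proposition 1}
\begin{enumerate}\itshape
\item[(a)] $K\ge e_5+2j$ on $\mathcal H_j$. Further, $K=e_5$ on $\Omega_0$ and $K\ge2e_5$ on $\Omega_1$.
\item[(b)] $W$ maps $\mathcal H_0$ into $\mathcal H_2$.
\item[(c)] $|\langle z,Wy\rangle|^2\le c\,K[y]\,K[z]$ for $y\in\mathcal H_0$ and any $z$.
\item[(d)] For $x\in\Omega_0$, the vector $Wx$ lies in the spectral subspace $K\ge6$, and $\|Wx\|^2\le\frac12e_5c\|x\|^2$.
\end{enumerate}

\textit{Proof:} (a) Since $N>M$, some cycle in a product eigenstate holds at least two particles. It contributes $e_5$ to $K$ if it is not excited, and at least $4>e_5+2$ if it is. Every other excited cycle contributes at least $2$. The product states in $\mathcal H_0$ other than the $\varphi_C$ have at least two pairs and an empty cycle, so $K\ge2e_5$ on them. As $e_5+2>2e_5$, this bound holds on all of $\Omega_1$.

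(b) By (\ref{p}), $p_v\phi$ is orthogonal to $\psi$. Hence all matrix elements of $p_v$ between $|0\rangle$, $\psi$ and $\phi$ vanish, and so do those of $p_v^\dagger$. Applied to $\mathcal H_0$, each term of $W$ thus excites both cycles on which it acts.

(c) In $p_{C'v}y$ the only excited cycle is $C'$, so these vectors are orthogonal for different $C'$. At most $c$ other cycles meet $C'$ at $v$. Therefore
\[
\sum_C\sum_{v\in C}\Bigl\|\sum_{C'\ni v,\ C'\ne C}p_{C'v}y\Bigr\|^2
\le c\sum_{C'}\sum_{v\in C'}\|p_{C'v}y\|^2=c\,K[y].
\]
Now apply the Cauchy--Schwarz inequality to
$\langle z,Wy\rangle=\sum_{C,v}\bigl\langle p_{Cv}z,\sum_{C'\ne C}p_{C'v}y\bigr\rangle$.

(d) Since $p_v\psi=0$, the vector $W\varphi_C$ is a sum over the neighbours $C'$ of $C$. The term for $C'$ carries
\[
\chi=\sum_{v\in C\cap C'}p_{Cv}\phi\otimes p_{C'v}^\dagger\psi
\]
on $C,C'$ and $\psi$ elsewhere. Here $C$ is excited with one particle and $C'$ is excited with two. So the term lies in $K\ge2+4$, and different ordered pairs $(C,C')$ give orthogonal terms. It remains to show $\|\chi\|^2\le e_5/2$.

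By (\ref{p}), $\langle p_v\phi,p_w\phi\rangle$ equals $e_5/4$ for $v=w$ and is negative for opposite corners. Also, $\langle p_v^\dagger\psi,p_w^\dagger\psi\rangle=\langle\psi,[p_v,p_w^\dagger]\psi\rangle$ equals $1$, $\frac12$ or $0$ for equal, adjacent or opposite corners. Each summand of $\chi$ thus has squared norm $e_5/4$. There are at most two summands, since three common corners would span two edges of each cycle, that is, four edges on three vertices. Two common corners are opposite in $C$ or in $C'$, because the cycles share no edge. In either case the cross term is at most zero. \hfill$\square$

\subsection{Main result}

The remaining constants of \cite{FM} are
\[
a=\frac{1425+974\sqrt2}{896},\qquad
b=\sqrt{\tfrac34(\sqrt2-1)},\qquad
t'_{\sup}=\left(\sqrt{\frac{b^2}{a^2c}+\frac{e_5}{a}}-\frac{b}{a\sqrt c}\right)\frac tc,
\]
and
\[
\eta_\pm=\frac{2\beta}{g+\sqrt{g^2\pm4\beta^2}},\qquad\text{where}\quad
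g=e_5-ac^2s^2,\quad\beta=b\sqrt c\,s.
\]
For the estimates it is enough to know that $e_5<1.175$, $a>3.125$ and $b^2>0.3>e_5/4$.

\medskip
\textbf{Theorem (Fronk, Mielke)} \textit{Let $G$ be as in section 1.3, $N=|F_1(G)|+1$ and $0\le t'<t'_{\sup}$.}
\begin{enumerate}\itshape
\item Counted with multiplicity, $H$ has exactly $|F_1(G)|$ eigenvalues at or below $-(2N-e_5)t$. They obey
\[
-(2N-e_5)t-b\sqrt c\,\eta_+t'\le E_k\le-(2N-e_5)t.
\]
\item They are separated from the other eigenvalues by a gap
\[
\Delta\ \ge\ e_5t-ac^2\frac{t'^2}{t}\ \ge\ e_5t-\Bigl(a\frac{t'}tc^2+b\eta_-\sqrt c\Bigr)t'.
\]
\item Every eigenstate $x$ belonging to one of them obeys $\|P_0x\|\ge(1+\eta_-^2)^{-1/2}\|x\|$.
\end{enumerate}

The weaker of the two bounds on $\Delta$ is the one stated in \cite{FM}.

\medskip
\textit{Proof:} The number $t'_{\sup}/t$ is the positive root of the quadratic equation $g=2\beta$ for $s$. The hypothesis thus reads $0\le2\beta<g$. It implies $s<\frac12$, since $a/4+b>e_5$.

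\smallskip
\emph{The gap.} We claim that
\begin{equation}\label{upper}
\langle x,Ax\rangle\ge(e_5+g)\|x\|^2\qquad\text{for }x\in\Omega_1.
\end{equation}
Write $x=y+z_1+z_2$ with $y\in\mathcal H_0\cap\Omega_1$, $z_1\in\mathcal H_1$ and $z_2\in\bigoplus_{j\ge2}\mathcal H_j$. By (b), $Wy$ is orthogonal to $y$ and $z_1$. We use (c) for $\langle z_2,Wy\rangle$ and (\ref{pos}) for $z_1+z_2$, followed by the inequality of arithmetic and geometric means:
\begin{align*}
\langle x,Ax\rangle&\ge K[y]-2s\sqrt{c\,K[y]K[z_2]}+(1-s)\bigl(K[z_1]+K[z_2]\bigr)\\
&\ge\bigl(1-\tfrac52cs^2\bigr)K[y]+(1-s)K[z_1]+\bigl(\tfrac35-s\bigr)K[z_2].
\end{align*}
By (a), $K$ is at least $2e_5$, $e_5+2$ and $e_5+4$ on the three components. For $c\ge2$ we have
\begin{align*}
\bigl(1-\tfrac52cs^2\bigr)2e_5-(e_5+g)&=(ac-5e_5)cs^2\ge0,\\
(1-s)(e_5+2)-(e_5+g)&\ge0.82-3.2s+3.125s^2>0,\\
\bigl(\tfrac35-s\bigr)(e_5+4)-(e_5+g)&\ge\tfrac34-6s+12s^2=\tfrac34(1-4s)^2\ge0.
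\end{align*}
The quadratic in the middle line has discriminant $-0.01$. These inequalities show that the three prefactors are positive and prove (\ref{upper}). If $c=1$, the connected graph $G$ has only two cycles, which leaves no room for two pairs and an empty cycle. Then $y=0$, and (\ref{upper}) follows from (\ref{pos}) and the middle line, which holds for $c=1$ as well.

By (a) and (b), $\langle x,Ax\rangle=e_5\|x\|^2$ on the $M$ dimensional space $\Omega_0$, and (\ref{upper}) holds on its orthogonal complement. For the eigenvalues $\lambda_1\le\lambda_2\le\dots$ of $A$, the min-max principle gives
\[
\lambda_M\le e_5,\qquad\lambda_{M+1}\ge e_5+g.
\]
This proves statement 2, and statement 1 except for the lower bound.

\smallskip
\emph{The lowest eigenstates.} Let $Ax=\lambda x$ with $x\ne0$ and $\lambda\le e_5$. Write $x=x_0+x_1$ with $x_i\in\Omega_i$. The scalar products of the eigenvalue equation with $x_0$ and $x_1$ give
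\[
q:=(e_5-\lambda)\|x_0\|^2=-s\langle x_1,Wx_0\rangle=\langle x_1,(A-\lambda)x_1\rangle.
\]
In particular $q\ge g\|x_1\|^2$ by (\ref{upper}), so $x_0\ne0$.

Let $R$ be the projector onto the spectral subspace $K\ge6$. By (a) and $s<\frac12$, the operator $(1-s)K-e_5$ is non-negative on $\Omega_1$. Hence (\ref{pos}) yields
\[
q\ge\bigl(6(1-s)-e_5\bigr)\|Rx_1\|^2\ge3g\|Rx_1\|^2,
\]
where we used $6(1-s)-e_5-3g\ge1-6s+9s^2\ge0$. With (d) and $e_5/2\le2b^2$ it follows that
\[
q^2\le s^2\|Wx_0\|^2\|Rx_1\|^2\le2\beta^2\|x_0\|^2\,\frac{q}{3g},
\qquad\text{so}\qquad q\le\frac{2\beta^2}{3g}\|x_0\|^2.
\]
Since $2\beta<g$, we have $\eta_+\ge2\beta/(3g)$ and $\eta_-\ge\beta/g$. We conclude that
\[
e_5-\lambda\le\frac{2\beta^2}{3g}\le\beta\eta_+,\qquad
\|x_1\|^2\le\frac qg\le\eta_-^2\|x_0\|^2.
\]
The first inequality is the lower bound in statement 1, and the second is statement 3. \hfill$\square$

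\medskip
\textit{Remarks:} The calculation in \cite{FM} is written for neighbours with one common corner, although the class of graphs permits two. Both are covered here. If neighbours share only one corner, the proof of (d) gives the constant $e_5/4$, slightly below $b^2$, in place of $e_5/2$. The projector $R$ is then unnecessary, because $g\|x_1\|^2\le q\le\beta\|x_0\|\|x_1\|$ bounds the overlap directly. For the energy, $\delta=e_5-\lambda$ obeys $q\ge(g+\delta)\|x_1\|^2$, hence $\delta(g+\delta)\le\beta^2$, which is $\delta\le\beta\eta_+$.

\subsection{Implications for larger hopping and for graphs with local reflections}

The range of the theorem shrinks like $1/c$. For instance, $t'_{\sup}\approx0.25t$ on the chequerboard chain and $t'_{\sup}\approx0.13t$ on the chequerboard lattice. If errors of first order are acceptable, this restriction disappears.

\medskip
\textbf{Proposition 2} \textit{For $0\le t'<t/2$, $H$ has exactly $M$ eigenvalues at or below $-(2N-e_5)t$. The gap above them is at least $e_5(t-2t')$, and their normalised eigenstates obey $\|P_0x\|^2\ge(t-2t')/(t-t')$.}

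\medskip
\textit{Proof:} As before, $\lambda_M\le e_5$. By (\ref{pos}) and (a), $A\ge(1-s)e_5(2-P_0)$. This gives $\lambda_{M+1}\ge2(1-s)e_5$. It also gives $(1-s)(2-\|P_0x\|^2)\le1$ for every unit vector with $\langle x,Ax\rangle\le e_5$. \hfill$\square$

\medskip
The symmetry argument of Drescher and Mielke \cite{DM}, as extended in \cite{FM}, now applies in this larger range.

\medskip
\textbf{Corollary} \textit{Let $0\le t'<t/2$, and suppose that each cycle has a diagonal containing all the corners it shares with other cycles. Then the $M$ lowest eigenstates can be chosen as unit vectors $x_C$ with $P_0x_C=r_C\varphi_C$ and $|r_C|^2\ge(t-2t')/(t-t')$. If the automorphisms of $G$ that preserve $F_1(G)$ act transitively on it, the ground state is exactly $M$-fold degenerate.}

\medskip
\textit{Proof:} The reflections of the individual cycles in these diagonals commute with $H$ and with each other. They change the sign of $\psi$ and fix $\phi$, so the $\varphi_C$ lie in $M$ different joint eigenspaces. Since $\langle\varphi_C,A\varphi_C\rangle=e_5$, the eigenspace containing $\varphi_C$ contains an eigenvector $x_C$ of $A$ with eigenvalue at most $e_5$. It is orthogonal to all other $\varphi_{C'}$. By Proposition 2, the $x_C$ account for all the lowest eigenvalues and have the stated overlap. An automorphism taking $C$ to $C'$ maps the corresponding joint eigenspaces onto each other, so $x_C$ and $x_{C'}$ have the same energy. \hfill$\square$

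\section{Generalisations and open questions}

\subsection{Other graphs}

We have not used an embedding of $G$ in the plane or the torus, so the results also hold in higher dimensions. One example is the periodic cubic lattice with one of the decompositions into cycles of length four studied in \cite{HM}, with hopping $t$ on those cycles and $t'$ between them. Edges that belong to no cycle of $F_1(G)$, as needed for the kagome lattice, are not covered.

\subsection{Homogeneous hopping}

The lower bound $2(1-s)e_5$ for the upper states meets the variational bound $e_5$ for the pair states at $t'=t/2$, and our argument gives no gap beyond that point. The numerical results in \cite{DM} suggest that the pair on the chequerboard chain is still localised at $t'=t$. A proof would have to use more about $K+W$ than its positivity.

\end{document}
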